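# Global regularity for the 2D MHD equations with logarithmic or one-directional dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove large-data global regularity for the two-dimensional incompressible MHD equations in three new regimes.

1. The velocity dissipation is $\log^\rho(e+\Lambda)$ and the magnetic diffusion is $\Lambda^2\log^\kappa(e+\Lambda)$, with $\rho\ge0$, $\kappa\ge-\frac12$ and $\rho+\kappa>1$. This answers a question of Deng, Ye, Yuan and Zhao.
2. There is no viscosity, and the magnetic diffusion violates the Dini condition required in earlier work.
3. The magnetic diffusion is the Laplacian, and the viscosity has arbitrarily small order and acts in only one direction.

We also show that, for any fractional viscosity of order less than one, every regular datum has a global solution for some pure powers of magnetic diffusion below the Laplacian.

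## 1. Introduction and results

On $\mathbb R^2$ consider

$$
\begin{aligned}
u_t+u\cdot\nabla u+\nabla \Pi+\mathcal Au&=b\cdot\nabla b,\\
b_t+u\cdot\nabla b+\mathcal Bb&=b\cdot\nabla u,\qquad \operatorname{div}u=\operatorname{div}b=0,
\end{aligned}\tag{1}
$$

where $\mathcal A$ and $\mathcal B=\Lambda^2g(\Lambda)$ are nonnegative Fourier multipliers and $\Lambda=(-\Delta)^{1/2}$.

### Previous results

Let first $\mathcal A=\Lambda^{2\alpha}$ and $\mathcal B=\Lambda^{2\beta}$, where $\alpha=0$ means $\mathcal A=0$. Jiu and Zhao [JZ1] proved global regularity for $0\le\alpha<\frac12$, $\beta\ge1$, $3\alpha+2\beta>3$. This was extended to $\alpha=0$, $\beta>1$ in [CWY, JZ2], and to $\alpha>0$, $\beta=1$ by Fan et al. [F]. The case $(\alpha,\beta)=(0,1)$ is open. The sharpest results near it that I know of are the following.

* **(K1) No viscosity.** Agélas [A] treated $g\sim\log^\kappa$ with $\kappa>1$. Ye [Y] treated nondecreasing $g$ under the Dini condition $\int^\infty \frac{dr}{rg(r)}<\infty$.
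* **(K2) Laplacian diffusion.** Yuan and Zhao [YZ] treated $g=1$ and a nonlocal $\mathcal A$ with radial kernel $K$. Their theorem assumes a Dini condition, and they sketch an extension to $|y|^2K(y)\to\infty$ as $y\to0$. These correspond to symbols of size $\log^\rho$ with $\rho>2$ and $\rho>1$, respectively.
* **(K3) Diffusion weaker than the Laplacian.** Deng, Ye, Yuan and Zhao [DYYZ] treated $\mathcal A=\Lambda^{2\alpha}$, $\alpha>0$, with $g\gtrsim\log^{-1/2}$ up to iterated logarithms. They ask in their Remark 1.2 whether $\Lambda^{2\alpha}$ can be replaced by $\log^\rho(e+\Lambda)$ for some $\rho$.

### Hypotheses

**(A)** The symbol of $\mathcal A$ is nonnegative, and $\mathcal Af=\mathcal Lf+\mu_0*f$ with

$$\mathcal Lf(x)=\int\big(f(x)-f(x+y)\big)\,\mu(dy).$$

Here $\mu_0$ is an even finite signed measure, and $\mu\ge0$ is an even measure with $\int\min(1,|y|)\,d\mu<\infty$.

This includes $\mathcal A=0$, and $\nu\Lambda^{2\alpha}$ and $\nu|\partial_1|^{2\alpha}$ for $0<\alpha<\frac12$. By Lemma 6 it also includes $\nu\log^\rho(e+\Lambda)$.

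**(B)** The function $g$ is smooth and positive on $(0,\infty)$, $r^2g(r)$ is bounded on $(0,1]$, and for $r\ge1$

$$g(r)\ge c\,r^{-1/5},\qquad |g^{(n)}(r)|\le C_nr^{-n}g(r)\quad(n\ge1).$$

Put

$$h(r)=\min_{[1,r]}g,\qquad G(R)=1+\int_1^R\frac{dr}{rg(r)}.$$

For divergence-free $u_0,b_0\in H^s$ with $s>2$, a *global regular solution* is a solution in $L^\infty(0,T;H^s)\cap C([0,T];L^2)$ for every $T$.

**Theorem 1.** *Assume (A), (B) and one of the following.*

**(a)** *$\int_1^\infty h(r)^2\,\frac{dr}r=\infty$, the function $g(r)/r$ is eventually nonincreasing, and $\mu\ge K(y)\,dy$ with*

$$|y|^2K(y)\,g(1/|y|)\to\infty\quad\text{as }y\to0 .$$

**(b)** *$\inf_{r\ge1}g(r)>0$ and*

$$\int^\infty\frac{dR}{R\,\log R\,\log\log R\;G(R)}=\infty .$$

*Here $\mathcal A=0$ is allowed.*

**(c)** *$g$ is constant and $\mathcal A=\nu|\partial_1|^{2\alpha}$, with $\nu>0$ and $0<\alpha<\frac12$.*

*Then (1) has a unique global regular solution for all divergence-free $u_0,b_0\in H^s$, $s>2$.*

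**Corollary 2.** *The same conclusion holds for*

$$\mathcal A=\nu\log^\rho(e+\Lambda),\qquad \mathcal B=\nu'\Lambda^2\log^\kappa(e+\Lambda)\qquad(\nu,\nu'>0)$$

*whenever $\rho\ge0$, $\kappa\ge-\frac12$ and $\rho+\kappa>1$.*

Write $\omega=\partial_1u_2-\partial_2u_1$ and $j=\partial_1b_2-\partial_2b_1$, and set

$$E_0=\|u_0\|_2^2+\|b_0\|_2^2,\qquad Y(t)=\|\omega(t)\|_2^2+\|j(t)\|_2^2 .$$

**Theorem 3.** *Let $\mathcal A=\nu\Lambda^{2\alpha}$ and $\mathcal B=\Lambda^{2\beta}$, with $\nu>0$, $\frac9{10}\le\beta<1$ and $1-\beta<\alpha<\frac12$. Put $\theta=\frac{2-2\beta}{2\beta-1}$. There is an absolute constant $C_0$ such that divergence-free $H^s$ data, $s>2$, with*

$$\theta\,C_0^2E_0\,\big(C_0^2Y(0)\big)^\theta<1\tag{2}$$

*have a unique global regular solution. In particular, for any such datum, of any size, and any $\alpha\in(0,\frac12)$, the solution is global for all $\beta<1$ sufficiently close to $1$.*

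### What is new

Theorem 1 contains the theorem of [JZ1]: use (b) for $\beta>1$ and (a) for $\beta=1$. For operators satisfying (A) and (B), and $s>2$, it also contains (K1)–(K3). It goes beyond these results as follows.

* Part (a) answers the question of [DYYZ]: any $\rho>\frac32$ works in (K3). It also shows that the two logarithmic exponents add. For example, $\rho=\kappa=0.51$ is allowed, whereas (K1) and (K2) each need one exponent above $1$.
* Part (b) removes the Dini condition from (K1). It covers $\mathcal A=0$ with $g(r)=\log(e+r)\log\log(e^e+r)$, for which $G(R)\sim\log\log\log R$ is unbounded.
* Part (c) strengthens [F] to a dissipation whose symbol vanishes on a whole line. The directional results [CW, LY] need only partial magnetic diffusion, but use a viscosity of order two.
* Theorem 3 gives large solutions in the region $\beta<1$, $\alpha+\beta<2$, with $\beta$ depending on the size of the datum.

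I do not settle the case $(\alpha,\beta)=(0,1)$, or the second question of [DYYZ], whether $\kappa<-\frac12$ is allowed for all data.

The main step is Proposition 5. Using only an $H^1$ bound, it reduces the vorticity equation to a scalar equation with an explicit nonlocal force and an error *linear* in $\sup\|\omega\|_\infty$. For $g=1$ a reduction of this kind appears in [YZ]. It relies there on prior $L^p$ bounds for $\omega$ from maximal regularity, an argument that does not close when $g\to0$.

## 2. Preliminaries

**Reduction to an a priori bound.** Since $\mathcal A$ and $\mathcal B$ are nonnegative multipliers of polynomial growth, the standard energy method [MB, KP] applies. Data in $H^\infty=\bigcap_\sigma H^\sigma$ have a unique local smooth $H^\infty$ solution, and for every $\sigma>2$

$$\frac d{dt}\|(u,b)\|_{H^\sigma}\le C_\sigma\big(\|\nabla u\|_\infty+\|\nabla b\|_\infty\big)\|(u,b)\|_{H^\sigma}.\tag{3}$$

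The solution continues as long as $X(t)=\|(u,b)(t)\|_{H^s}$ stays bounded.

It suffices to bound $X$ on each $[0,T]$, uniformly for the solutions issued from Fourier truncations of the datum. These solutions are then global and uniformly Lipschitz on $[0,T]$. The $L^2$ estimate for differences shows that they converge in $C([0,T];L^2)$, and it also gives uniqueness.

We therefore fix $T$ and work with an $H^\infty$ solution on the part of $[0,T]$ where it exists. Constants may depend on $T$, $s$, the operators, an upper bound for $X(0)$ and, in Theorem 3, the margin in (2). By (3), there is $t_1\in(0,T)$, depending only on these quantities, such that $X\le2X(0)$ on $[0,t_1]$.

**Dyadic estimates.** Let $I=S_0+\sum_{k\ge1}\Delta_k$ be a radial Littlewood–Paley decomposition, with $\Delta_k$ localized to $2^{k-1}\le|\xi|\le2^{k+1}$. Put

$$g_k=g(2^k),\qquad m_k=4^kg_k\ge c\,2^{9k/5},$$

$$J_k=g(\Lambda)^{-1}\Delta_k,\qquad T^k_{il}=\partial_i\partial_l\Delta^{-1}J_k,\qquad T_{il}=\sum_{k\ge1}T^k_{il}.$$

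By (B), the functions $g(2^k|\xi|)/g_k$ are bounded below and bounded in every $C^n$ on $\{\frac14\le|\xi|\le4\}$, uniformly in $k$. Integration by parts in the Fourier integral gives two consequences. First, for $1\le p\le\infty$,

$$\|e^{-t\mathcal B}\Delta_kf\|_p\le Ce^{-ctm_k}\|\Delta_kf\|_p,\qquad \|J_kf\|_p+\|T^k_{il}f\|_p\le Cg_k^{-1}\|\Delta_kf\|_p.\tag{4}$$

Second, the kernels of $J_k$ and $T_{il}^k$ are even, have integral zero, and are bounded for every $n$ by

$$C(n)\,g_k^{-1}4^k(1+2^k|y|)^{-n}.\tag{5}$$

**Extremum points.** Let $v\in C^1_tH^\infty$ be real valued. Then $\|v(t)\|_\infty$ is locally Lipschitz. At any time where it is differentiable, its derivative equals $\pm v_t(x_0,t)$ at every point $x_0$ with $\pm v(x_0,t)=\|v(t)\|_\infty$. At such a point $\nabla v=0$ and $\pm\mathcal Lv\ge0$. We always write out the plus sign, the other case being symmetric.

## 3. The $H^1$ bound

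The first case of the next lemma is a variant of an estimate in [DYYZ], which follows an idea of Tao [T].

**Lemma 4.** *If $\int_1^\infty h^2\,dr/r=\infty$, or under the hypotheses of Theorem 3, then $Y\le C$ on $[0,T]$. In particular this holds in all three cases of Theorem 1.*

*Proof.* Write $r=|\xi|$ and $D(t)=\int r^2g(r)|\hat b|^2d\xi$. The energy inequality is

$$\|u\|_2^2+\|b\|_2^2+2\int_0^tD\le E_0 .$$

Taking the curl of (1) gives

$$\omega_t+u\cdot\nabla\omega+\mathcal A\omega=b\cdot\nabla j,\qquad j_t+u\cdot\nabla j+\mathcal Bj=b\cdot\nabla\omega+\mathcal N(\nabla u,\nabla b),$$

where $\mathcal N$ is bilinear with constant coefficients. Test with $\omega$ and $j$. The terms containing $b\cdot\nabla$ cancel, and

$$\Big|\int\mathcal N j\Big|\le C\|\omega\|_2\|j\|_4^2\le C_0Y^{1/2}\|\Lambda^{1/2}j\|_2^2$$

with $C_0$ absolute. Since $|\hat j|=r|\hat b|$,

$$\tfrac12Y'\le\int\big(C_0Y^{1/2}r-r^2g(r)\big)\,r^2|\hat b|^2\,d\xi.\tag{6}$$

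In the first case, the region $r\le1$ contributes at most $C_0E_0Y^{1/2}$. For $r\ge1$ the integrand is positive only if $rg(r)<C_0Y^{1/2}$. By (B) this forces $r\le Z:=Z_0+Y$, for a suitable constant $Z_0\ge1$. The bracket is always at most $C_0^2Y/(4g(r))$. Hence $Z'\le CZ(1+h(Z)^{-2}D)$, and so

$$\frac d{dt}\int_1^Zh(r)^2\frac{dr}r\le C\big(h(1)^2+D\big).$$

The right side is integrable on $[0,T]$, so $Z$ is bounded.

In the second case $g=r^{2\beta-2}$. Put $U=C_0^2Y$. The integrand of (6) is positive only for $r<R:=U^{1/(4\beta-2)}$, and there it is at most $R^2r^{2\beta}|\hat b|^2$. Since $R^2=U^{1+\theta}$, we get $U'\le2C_0^2U^{1+\theta}D$. For nonzero data it follows that

$$U(t)^{-\theta}\ge U(0)^{-\theta}-\theta C_0^2E_0>0 .$$

Fourier truncation increases neither $E_0$ nor $Y(0)$, so the bound is uniform. ∎

## 4. A scalar equation for the vorticity

Set

$$M(t)=e+\sup_{\tau\le t}\|\omega(\tau)\|_\infty .$$

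Repeated indices $i,l$ are summed.

**Proposition 5.** *Assume (A), (B) and $Y\le C$ on $[0,T]$. Then $\|b\|_\infty\le C$ and $\|\nabla b\|_\infty\le CM$ on $[0,T]$. On $[t_1,T]$,*

$$\omega_t+u\cdot\nabla\omega+\mathcal L\omega=-b_ib_l\,T_{il}\omega+f,\qquad\|f(t)\|_\infty\le CM(t).\tag{7}$$

*Proof.* Sobolev embedding, interpolation and the Calderón–Zygmund inequality give, for $2\le q<\infty$,

$$\|u\|_q+\|b\|_q\le C(q),\qquad\|u\|_{W^{1,q}}\le C(q)M^{1-2/q}.\tag{8}$$

Let $F=u\times b:=u_1b_2-u_2b_1$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The magnetic equation is

$$b_t+\mathcal Bb=-\nabla^\perp F.\tag{9}$$

By Duhamel's formula, (4) and Bernstein's inequality, for $1\le q\le p\le\infty$,

$$\|\Delta_kb(t)\|_p\le Ce^{-ctm_k}\|\Delta_kb_0\|_p+C\,2^{2k(1/q-1/p)}m_k^{-1}\sup_{\tau\le t}\|\nabla F(\tau)\|_q.\tag{10}$$

*Step 1: spatial regularity of $b$.* The $L^8$ and $H^1$ bounds give $\|\nabla F\|_{8/5}\le C$. So (10) with $(p,q)=(4,\frac85)$ yields $\|\Delta_k\nabla b\|_4\le C2^{-k/20}$. Therefore

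$$\|b\|_{W^{1,4}}+\|b\|_{C^{1/2}}\le C.\tag{11}$$

It follows that $\|\nabla F\|_4\le C\|u\|_{W^{1,4}}\le CM^{1/2}$. Now (10) with $(p,q)=(\infty,4)$ gives

$$\|\Delta_k\nabla b\|_\infty\le Ce^{-ctm_k}2^{-k(s-2)}+C2^{-3k/10}M^{1/2}.$$

Hence

$$\|\nabla b\|_\infty\le CM^{1/2}\ \text{ on }[0,T],\qquad\|\nabla b\|_{C^{3/10}}\le CM^{1/2}\ \text{ on }[t_1,T].\tag{12}$$

*Step 2: regularity of $b_t$.* Put $w=b_t$ and

$$W(t)=\sum_{k\ge1}2^{k/5}\|\Delta_kw(t)\|_\infty .$$

We claim that

$$W\le CM\quad\text{on }[t_1,T].\tag{13}$$

By (9), $\|S_0w\|_\infty\le C(\|b\|_2+\|F\|_2)\le C$, so $\|w\|_\infty\le C+W$. By (A), $\|\mathcal Au\|_4\le C\|u\|_{W^{1,4}}$. Applying the Leray projection to the velocity equation, we find

$$\|u_t\|_4\le C\big(\|u\|_8\|\nabla u\|_8+\|b\|_\infty\|\nabla b\|_4+\|u\|_{W^{1,4}}\big)\le CM .$$

Thus

$$\|F_t\|_4\le\|u_t\|_4\|b\|_\infty+\|u\|_4\|w\|_\infty\le C(M+W).$$

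Let $t_0=t_1/2$. On $[0,t_0]$ we have $\|\nabla F\|_2\le CX^2\le C$. So (9), and (10) with $p=q=2$, give $\sup_k\|\Delta_kw(t_0)\|_2\le C$. Since $w_t+\mathcal Bw=-\nabla^\perp F_t$,

$$\|\Delta_kw(t)\|_\infty\le C2^ke^{-c(t-t_0)m_k}+C\int_{t_0}^t2^{3k/2}e^{-c(t-\tau)m_k}(M+W)(\tau)\,d\tau .$$

Because $m_k\ge c2^{9k/5}$, we have $\sum_k2^{17k/10}e^{-c\tau m_k}\le C\tau^{-17/18}$. Multiplying by $2^{k/5}$ and summing,

$$W(t)\le C(t-t_0)^{-17/18}+C\int_{t_0}^t(t-\tau)^{-17/18}(M+W)(\tau)\,d\tau .$$

The kernel is integrable and $M$ is nondecreasing. The singular Gronwall inequality [H, Lemma 7.1.1] therefore gives $W(t)\le C(t-t_0)^{-17/18}+CM(t)$, which proves (13).

*Step 3: the term $b\cdot\nabla j$.* Let $t\ge t_1$. Since $\Delta b=\nabla^\perp j$, equation (9) gives $\Delta_k\nabla^\perp j=J_k(\nabla^\perp F+w)$. Using (4), (13) and $g_k^{-1}\le C2^{k/5}$, we obtain

$$\|S_0\nabla j\|_\infty+\sum_k\|\Delta_k\nabla j-J_k\nabla F\|_\infty\le CM.\tag{14}$$

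Write $\partial_iF=u\times\partial_ib+\partial_iu\times b$. By (8), (12) and $W^{1,4}\subset C^{3/10}$, the first term has $C^{3/10}$ norm at most $CM$. Hence

$$\|J_k(u\times\partial_ib)\|_\infty\le C2^{-k/10}M .$$

For the second term, let $J_k(y)$ denote the kernel of $J_k$. By (11), Hölder's inequality and (5),

$$
\begin{aligned}
\|J_k(\partial_iu\times b)-(J_k\partial_iu)\times b\|_\infty
&\le C\big\||y|^{1/2}J_k(y)\big\|_{8/7}\|\nabla u\|_8\\
&\le C2^{k(\frac15-\frac12+\frac14)}M=C2^{-k/20}M .
\end{aligned}
$$

Finally, $u=\nabla^\perp\Delta^{-1}\omega$ gives $(J_k\partial_iu)\times b=-b_lT^k_{il}\omega$. Summing over $k$ and using (14),

$$\|\partial_ij+b_lT_{il}\omega\|_\infty\le CM .$$

Multiply by $b_i$ and insert the result in the vorticity equation. Absorbing $\mu_0*\omega$ into $f$ gives (7). ∎

## 5. Proofs of Theorems 1 and 3

By Lemma 4, Proposition 5 applies in every case. Bernstein's inequality gives

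$$\|\Delta_k\nabla u\|_\infty\le C\min\big(M,\,2^{-k(s-2)}X\big).\tag{15}$$

Summing, $\|\nabla u\|_\infty\le CM\log(e+X)$. Together with (3) and $\|\nabla b\|_\infty\le CM$, this yields

$$\log\log(e+X(t))\le C+C\int_{t_1}^tM\,d\tau\qquad(t_1\le t\le T).\tag{16}$$

So it suffices to bound $\int_{t_1}^TM$. Evaluating (7) at extremum points also gives

$$M(t)\le C+C\int_{t_1}^t\Big(M+\max_{i,l}\|T_{il}\omega\|_\infty\Big)d\tau.\tag{17}$$

### Case (a) and Theorem 3

In Theorem 3 we have $K=c\nu|y|^{-2-2\alpha}$ and $g=r^{2\beta-2}$. Thus (B) holds, $g(r)/r$ decreases, and $|y|^2K(y)g(1/|y|)\to\infty$ because $\alpha+\beta>1$. We can therefore treat the two cases together. We compare kernels at an extremum, as Constantin–Vicol [CV] and Yuan–Zhao [YZ] do for Riesz transforms.

Let $\Theta(y)$ be the sum over $k,i,l$ of the absolute values of the kernels of $T^k_{il}$. Let $r=1/|y|\ge1$.

* If $2^k\le r$, then $g_k^{-1}\le Cg(r)^{-1}r2^{-k}$, because $g(r)/r$ is eventually nonincreasing.
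* If $2^k>r$, then $g_k^{-1}\le g(r)^{-1}(2^k/r)^{C_1}$, with $C_1$ from (B).

Summing (5) with $n>C_1+2$, we get

$$\Theta(y)\le\frac{C}{|y|^2g(1/|y|)}\qquad(0<|y|\le1).$$

Hence there is $\delta>0$ such that $\|b(t)\|_\infty^2\Theta(y)\le K(y)$ for $0<|y|<\delta$ and $t\le T$. Moreover $\int_{|y|\ge\delta}\Theta<\infty$, by (5) and $g_k^{-1}\le C2^{k/5}$.

Suppose $\omega(x_0)=\|\omega\|_\infty$. The kernels have integral zero, and $\omega(x_0)-\omega(x_0+y)\ge0$ for all $y$. Therefore

$$
|b_ib_lT_{il}\omega|(x_0)\le\|b\|_\infty^2\int\Theta(y)\big(\omega(x_0)-\omega(x_0+y)\big)dy\le\mathcal L\omega(x_0)+CM .
$$

By (7), $\frac d{dt}\|\omega\|_\infty\le CM$ almost everywhere on $[t_1,T]$. Gronwall's inequality bounds $M$. ∎

### Case (b)

Now $T_{il}$ need not be bounded on $L^\infty$, and there may be no dissipation. We estimate $M$ and $X$ together.

Let $R=(e+X)^{1/(s-2)}$. By (4), (15) and $\inf_kg_k>0$,

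$$\|T_{il}\omega\|_\infty\le CM\sum_{2^k\le R}g_k^{-1}+CX\sum_{2^k>R}2^{-k(s-2)}\le CM\,G(R).$$

Put $V(t)=L\big(1+\int_{t_1}^tM\big)$. By (16), we can choose the constant $L\ge1$ so that $R(t)\le\exp\exp V(t)$. The function $\Gamma(v)=G(\exp\exp v)$ is nondecreasing and at least $1$. So (17) gives

$$M(t)\le C+C\,\Gamma(V(t))\int_{t_1}^tM\le CV(t)\,\Gamma(V(t)).$$

Thus $V'\le CV\Gamma(V)$. Substituting $R=\exp\exp v$,

$$\int^\infty\frac{dv}{v\,\Gamma(v)}=\int^\infty\frac{dR}{R\log R\,\log\log R\;G(R)}=\infty .$$

Hence $V$ is bounded on $[t_1,T]$. ∎

### Case (c)

We show that $\partial_1u$ has a positive Hölder norm that is polynomial in $M$. At frequencies close to the $\xi_2$-axis the factor $\xi_1$ is small, and at the remaining frequencies the dissipation is effective. Throughout, $t\in[t_1,T]$.

*Step 1: the forcing.* Let $\eta=\alpha/8$ and $q=2/\eta$. By (8), (11) and (12),

$$\|u\|_{C^{1-\eta}}\le CM,\qquad\|\nabla F\|_q\le CM^2,\qquad\|\Delta\Pi\|_q\le CM^2 .$$

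The last bound uses $\Delta\Pi=\partial_ib_l\partial_lb_i-\partial_iu_l\partial_lu_i$. Since now $m_k=4^kg$, estimate (10) with $p=\infty$ gives $\|b\|_{C^{2-\eta}}\le CM^2$. Consequently

$$\|\Delta_k(b\cdot\nabla b-\nabla\Pi)\|_\infty\le C2^{-k(1-\eta)}M^4.\tag{18}$$

*Step 2: splitting the dyadic blocks.* Take an even $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. Put

$$N_k=2^{k(1-\alpha/2)},\qquad P_k=\chi(-i\partial_1/N_k)\Delta_k,\qquad Q_k=\Delta_k-P_k .$$

By (15),

$$\|\partial_1P_ku\|_\infty\le CN_k\|\Delta_ku\|_\infty\le C2^{-k\alpha/2}M.\tag{19}$$

Let $Q_k(y)$ be the kernel of $Q_k$, and write $\delta_yu=u(x-y)-u(x)$. Since $\operatorname{div}u=0$, we have the following identity of Constantin–E–Titi type [CET]:

$$Q_k(u\cdot\nabla u)-u\cdot\nabla Q_ku=\int\big(\nabla Q_k(y)\cdot\delta_yu\big)\,\delta_yu\,dy .$$

The kernel of $P_k$ is that of $\Delta_k$ convolved in $y_1$ with an $L^1$-normalized Schwartz function of width $N_k^{-1}\ge2^{-k}$. Hence

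$$\int|\nabla Q_k(y)|\,|y|^{2-2\eta}dy\le C2^kN_k^{-2+2\eta}\le C2^{k(-1+5\alpha/4)} .$$

Combining this with (18), each component $v$ of $Q_ku$ satisfies

$$\|v_t+u\cdot\nabla v+\mathcal Av\|_\infty\le C2^{k(-1+5\alpha/4)}M^4.\tag{20}$$

*Step 3: damping.* We use a one-directional form of the frequency-localized maximum principle (compare [WZ]). Fix a Schwartz function $\varphi\ge0$ on $\mathbb R$ with $\int\varphi=1$ and $\operatorname{supp}\hat\varphi\subset[-1,1]$. Since $\hat v=0$ for $|\xi_1|\le N_k$,

$$\int\varphi(N_kz)\,v(x+ze_1)\,dz=0\quad\text{for all }x .$$

Also $|z|^{-1-2\alpha}\ge cN_k^{1+2\alpha}\varphi(N_kz)$. So at a point with $v(x_0)=\|v\|_\infty$,

$$\mathcal Av(x_0)=c_\alpha\nu\int_{\mathbb R}\frac{v(x_0)-v(x_0+ze_1)}{|z|^{1+2\alpha}}dz\ge cN_k^{2\alpha}\|v\|_\infty .$$

Since $N_k^{2\alpha}\ge2^{3k\alpha/2}$, (20) gives

$$\frac d{dt}\|v\|_\infty+c\,2^{3k\alpha/2}\|v\|_\infty\le C2^{k(-1+5\alpha/4)}M^4 .$$

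Integrate from $t_1$, using that $M$ is nondecreasing and $X(t_1)\le C$. With Bernstein's inequality we obtain

$$\|\partial_1Q_ku\|_\infty\le C2^{-k(s-2)}+C2^{-k\alpha/4}M^4.\tag{21}$$

*Step 4: conclusion.* Let $\varepsilon=\min(s-2,\alpha/4)$. By (15), (19) and (21),

$$\sum_k\|\Delta_k\partial_1u\|_\infty\le C\sum_k\min\big(M,2^{-\varepsilon k}M^4\big)\le CM\log M .$$

Because $g$ is constant,

$$gT_{11}\omega=\sum_k\Delta_k\partial_1u_2,\qquad gT_{12}\omega=-\sum_k\Delta_k\partial_1u_1,\qquad g(T_{11}+T_{22})\omega=(I-S_0)\omega .$$

Hence $\|T_{il}\omega\|_\infty\le CM\log M$ for all $i,l$. Now (17) becomes $M(t)\le C+C\int_{t_1}^tM\log M$, so $M$ is bounded. ∎

This completes the proofs of Theorems 1 and 3.

## 6. Logarithmic dissipation

**Lemma 6.** *For every $\rho>0$, the operator $\log^\rho(e+\Lambda)$ satisfies (A) with $\mu=K\,dy$, where*

$$K(y)\ge c\,|y|^{-2}\log^{\rho-1}(1/|y|)\quad\text{for small }|y| .$$

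*Proof.* With principal branches, $\phi(z)=(\log(e+z))^\rho$ is holomorphic off $(-\infty,1-e]$, and $\phi(0)=1$. It grows only like a power of a logarithm at infinity and at $z=-e$. Cauchy's formula for $(\phi(z)-1)/z$ on a keyhole contour gives, for $r\ge0$,

$$\phi(r)=1+\int_{e-1}^\infty\Big(1-\frac\lambda{\lambda+r}\Big)\sigma(\lambda)\frac{d\lambda}\lambda,\qquad\sigma(\lambda)=\frac1\pi\operatorname{Im}\phi(-\lambda+i0).\tag{22}$$

The function $\sigma$ is locally integrable, and as $\lambda\to\infty$

$$\sigma(\lambda)=\frac1\pi\operatorname{Im}\big(\log(\lambda-e)+i\pi\big)^\rho\sim\rho\log^{\rho-1}\lambda .$$

Choose $\lambda_0>e$ such that $\sigma>0$ on $[\lambda_0,\infty)$.

The operator $\lambda(\lambda+\Lambda)^{-1}=\int_0^\infty e^{-\tau}e^{-\tau\Lambda/\lambda}d\tau$ is convolution with $\lambda^2\Psi(\lambda y)$, where

$$\Psi(y)=\frac1{2\pi}\int_0^\infty\frac{\tau e^{-\tau}}{(\tau^2+|y|^2)^{3/2}}\,d\tau .$$

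This is a positive, radially decreasing probability density with $\int|y|^{1/2}\Psi<\infty$.

The constant term in (22) and the range $\lambda\le\lambda_0$ therefore give convolution with an even finite measure $\mu_0$. The range $\lambda>\lambda_0$ gives $\mathcal L$, with

$$K(y)=\int_{\lambda_0}^\infty\Psi(\lambda y)\,\lambda\sigma(\lambda)\,d\lambda .$$

Since $\min(1,|y|)\le|y|^{1/2}$,

$$\int\min(1,|y|)K\,dy\le C\int_{\lambda_0}^\infty\lambda^{-3/2}\sigma(\lambda)\,d\lambda<\infty .$$

Restricting the integral for $K$ to $1/|y|\le\lambda\le2/|y|$ gives the lower bound. ∎

*Proof of Corollary 2.* The function $g=\nu'\log^\kappa(e+r)$ satisfies (B), and $g(r)/r$ is eventually decreasing. Since $\kappa\ge-\frac12$, we have $\int^\infty h^2dr/r=\infty$. If $\rho>0$, Lemma 6 gives

$$|y|^2K(y)g(1/|y|)\ge c\log^{\rho+\kappa-1}(1/|y|)\to\infty,$$

so (a) applies. If $\rho=0$, then $\kappa>1$ and $G$ is bounded, so (b) applies. ∎

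For $\rho>\frac32$, the same argument covers every nonincreasing $g$ satisfying (B) and, for large $r$,

$$g(r)\ge c\,(\log r\,\log\log r\cdots\log^{(n)}r)^{-1/2}.$$

This is the growth condition of [DYYZ].

## References

[A] L. Agélas, Global regularity for logarithmically critical 2D MHD equations with zero viscosity, *Monatsh. Math.* 181 (2016).

[CET] P. Constantin, W. E, E. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, *Comm. Math. Phys.* 165 (1994).

[CV] P. Constantin, V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, *Geom. Funct. Anal.* 22 (2012).

[CW] C. Cao, J. Wu, Global regularity for the 2D MHD equations with mixed partial dissipation and magnetic diffusion, *Adv. Math.* 226 (2011).

[CWY] C. Cao, J. Wu, B. Yuan, The 2D incompressible magnetohydrodynamics equations with only magnetic diffusion, *SIAM J. Math. Anal.* 46 (2014).

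[DYYZ] C. Deng, Z. Ye, B. Yuan, J. Zhao, Global regularity of 2D generalized incompressible magnetohydrodynamic equations, arXiv:2206.12666.

[F] J. Fan, H. Malaikah, S. Monaquel, G. Nakamura, Y. Zhou, Global Cauchy problem of 2D generalized MHD equations, *Monatsh. Math.* 175 (2014).

[H] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[JZ1] Q. Jiu, J. Zhao, A remark on global regularity of 2D generalized magnetohydrodynamic equations, arXiv:1306.2823.

[JZ2] Q. Jiu, J. Zhao, Global regularity of 2D generalized MHD equations with magnetic diffusion, arXiv:1309.5819.

[KP] T. Kato, G. Ponce, Commutator estimates and the Euler and Navier–Stokes equations, *Comm. Pure Appl. Math.* 41 (1988).

[LY] Q. Li, Z. Ye, Global regularity for the 2D MHD equations with horizontal dissipation and horizontal magnetic diffusion, arXiv:2612.02870.

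[MB] A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge Univ. Press, 2002.

[T] T. Tao, Global regularity for a logarithmically supercritical hyperdissipative Navier–Stokes equation, *Anal. PDE* 2 (2009).

[WZ] H. Wang, Z. Zhang, A frequency localized maximum principle applied to the 2D quasi-geostrophic equation, *Comm. Math. Phys.* 301 (2011).

[Y] Z. Ye, Remark on the global regularity of 2D MHD equations with almost Laplacian magnetic diffusion, *J. Evol. Equ.* 18 (2018); arXiv:2205.00688.

[YZ] B. Yuan, J. Zhao, Global regularity of 2D almost resistive MHD equations, arXiv:1602.04549.
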